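\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\uQ}{\underline{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\begin{document}

\centerline{\LARGE\bf A short proof of the high resolution}
\medskip
\centerline{\LARGE\bf quantization formula for diffusions}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
Dereich found the exact asymptotics of the quantization error of a diffusion with scalar diffusion coefficient in the supremum norm, together with an upper bound in $L^p[0,1]$. We derive both results from one short argument, which replaces the diffusion coefficient by a process with finitely many paths. It rests on two facts. A stochastic integral whose integrand is bounded by one is the average of two Wiener processes, and conditioning on an event does not change the asymptotic quantization error of the Wiener process. Neither H\"older regularity nor a Markovian form of the coefficients is needed.
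\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This article concerns the approximation of the path of a diffusion by one of finitely many deterministic paths. For a random vector $Y$ in a separable Banach space $(E,\|\cdot\|)$, a moment $p\ge1$ and a rate $r\ge0$, the \emph{quantization error} is
$$
D(r|Y,\|\cdot\|,p)=\inf_{\cC}\ \IE[\dist(Y,\cC)^p]^{1/p},
$$
where $\cC$ runs through the \emph{codebooks} $\cC\subset E$ with $1\le|\cC|\le e^r$. By nearest neighbor projection, this equals the infimum of $\IE[\|Y-\hat Y\|^p]^{1/p}$ over all reconstructions $\hat Y$ with at most $e^r$ values. We take $q\in[1,\infty]$ and let $E=L^q([0,1],\IR^d)$ if $q<\infty$. For $q=\infty$ we let $E=\IC([0,1],\IR^d)$, with the supremum norm $\|\cdot\|_{[0,1]}$. The objects of interest are
$$
\uQ_p(Y)=\liminf_{r\to\infty}\sqrt r\,D(r|Y,\|\cdot\|,p),\qquad
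\oQ_p(Y)=\limsup_{r\to\infty}\sqrt r\,D(r|Y,\|\cdot\|,p).
$$

The $d$-dimensional Wiener process $W$ satisfies
\begin{equation}\label{eqW}
\oQ_p(W)<\infty\qquad\text{for all }p\ge1\text{ and }q\in[1,\infty].
\end{equation}
For $d=1$ and $q=\infty$ this is contained in \cite[Theorem 4.1]{DFMS} and in \cite[Theorem 1.1]{DS}. The other cases follow by taking product codebooks and using $\|\cdot\|_{L^q[0,1]}\le\|\cdot\|_{[0,1]}$. Estimate (\ref{eqW}) is the only result on quantization that our proof quotes. Dereich and Scheutzow \cite{DS} show in addition that $\uQ_p(W)=\oQ_p(W)\in(0,\infty)$. They treat $d=1$ and note that their proofs carry over to every $d$.

For a class of diffusions, Luschgy and Pag\`es \cite{LP06} obtained the order $r^{-1/2}$ by means of the Lamperti transform. The upper bound of this order was extended to general It\^o processes in \cite{LP08} for $q<\infty$, and recently by He and Yuan \cite{HY} for $q=\infty$. These results do not identify the constant. That was done by Dereich \cite{D04}. The later papers \cite{D08a,D08b} also contain the matching lower bound in $L^p[0,1]$ and treat entropy coding, which we do not consider. M\"uller-Gronbach and Ritter \cite{MR} construct asymptotically optimal quantizers for scalar equations from quantizers of Brownian bridges.

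The proof in \cite{D04} writes the martingale part as a time-changed Wiener process. It quantizes the random time change in a H\"older space, estimates the resulting error by Gaussian concentration, and decouples the Wiener process from the quantized time change by an enlargement of filtration. In $L^p[0,1]$ it then solves a rate allocation problem. The proof below uses none of these steps.

We work on a filtered probability space $(\Omega,\cF,(\cF_t),\IP)$ that satisfies the usual conditions and carries a $d$-dimensional $(\cF_t)$-Wiener process $W$. The source is
\begin{equation}\label{eqX}
X_t=\int_0^t b_u\,du+\int_0^t\sigma_u\,dW_u\qquad(t\in[0,1]),
\end{equation}
with $b$ taking values in $\IR^d$ and $\sigma$ in $\IR$. We write $\|\xi\|_p=\IE[|\xi|^p]^{1/p}$ for real random variables, and say that a random variable or vector \emph{has all moments} if its norm lies in $L^p(\IP)$ for every $p<\infty$. As usual, $f\sim g$ means $f/g\to1$, and $f\lesssim g$ means $\limsup f/g\le1$. The setting of \cite{D04} is the following.

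\medskip
\noindent{\bf Assumption (C).} One has $b_t=b(X_t,t)$ and $\sigma_t=\sigma(X_t,t)$ for Borel functions $b,\sigma$ on $\IR^d\times[0,\infty)$ that satisfy
$$
|b(z)|+|\sigma(z)|\le L(|z|+1),\qquad |\sigma(z)-\sigma(z')|\le L\bigl(|z-z'|^\beta+|z-z'|\bigr)
$$
for some $L<\infty$ and $\beta\in(0,1]$. With positive probability, $(\sigma_t)_{t\in[0,1]}$ does not vanish identically.
\medskip

The two main results of \cite{D04} can be stated together.

\begin{theo}[Dereich]\label{thD}
Assume {\rm(C)} and let $p\ge1$.
\begin{enumerate}
\item[\rm(i)] With $K=\lim_{r\to\infty}\sqrt r\,D(r|W,\|\cdot\|_{[0,1]},p)\in(0,\infty)$, one has
$$
D(r|X,\|\cdot\|_{[0,1]},p)\sim K\,\IE\bigl[\|\sigma\|_{L^2[0,1]}^p\bigr]^{1/p}\,r^{-1/2}.
$$
\item[\rm(ii)] If $K<\infty$ satisfies $D(r|W,\|\cdot\|_{L^p[0,1]},p)\lesssim K\,r^{-1/2}$, then
$$
D(r|X,\|\cdot\|_{L^p[0,1]},p)\lesssim K\,\IE\bigl[\|\sigma\|_{L^{2p/(p+2)}[0,1]}^p\bigr]^{1/p}\,r^{-1/2}.
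$$
\end{enumerate}
\end{theo}

We obtain both parts from the next theorem, which has weaker hypotheses and allows any pair $p,q$.

\begin{theo}\label{thM}
Let $X$ be as in {\rm(\ref{eqX})}, with $b$ progressively measurable and $\sigma$ continuous and adapted. Suppose that $|b_t|+|\sigma_t|\le S$ on $[0,1]$ for a random variable $S$ that has all moments. Let $p\ge1$ and $q\in[1,\infty]$, and put
$$
\frac1\gamma=\frac12+\frac1q,\qquad m=\IE\bigl[\|\sigma\|_{L^\gamma[0,1]}^p\bigr]^{1/p}.
$$
Then
$$
m\,\uQ_p(W)\le\uQ_p(X)\le\oQ_p(X)\le m\,\oQ_p(W).
$$
\end{theo}

The idea is to freeze $\sigma$ on a grid and round its values. This gives an integrand $\sigma^n$ with finitely many possible paths. We let $r\to\infty$ first and $n\to\infty$ afterwards, so the speed at which $\sigma^n$ approaches $\sigma$ plays no role. Two points have to be settled.
\begin{enumerate}
\item The remainder $\int(\sigma-\sigma^n)\,dW$ must have small $\oQ_p$. After a truncation it is a small multiple of the sum of two Wiener processes, so (\ref{eqW}) applies.
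\item On an event $\{\sigma^n=s\}$, the integral $\int\sigma^n\,dW$ is, up to a finite dimensional term, a multiple of an isometric image of a Wiener process. The event depends on that Wiener process. However, it is almost independent of the Brownian bridges between the points of a fine grid, and these bridges carry the whole complexity.
\end{enumerate}

The representation in the first point is known. Hajek \cite{Haj} used such averages to compare diffusions, and the version for terminal values of martingales is attributed to Maurey in \cite[Proposition 8]{EL}. Splitting according to the size of the integrand is also used in \cite{HY}, and a related splitting occurs in \cite[Lemma 2.1]{D04}. Proposition \ref{prH} below is a bound of the type proved in \cite{HY} by adaptive dyadic partitions. The second point adapts the martingale proof of Kolmogorov's zero-one law. The device of adjoining a codebook that is good for a higher moment comes from \cite{DS}, and the use of Brownian bridges over a coarse grid appears in \cite{MR}. Our contribution is to combine these devices into a proof of the exact asymptotics.

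Section \ref{sec2} collects elementary rules for $\uQ_p$ and $\oQ_p$. Sections \ref{sec3} and \ref{sec4} settle the two points above, and Section \ref{sec5} contains the proofs of the theorems.

\section{Sums, partitions and negligible terms}\label{sec2}

From now on $q$ is fixed and we omit the norm from $D$. The moment $p\ge1$ is arbitrary. The letter $Q$ stands for either $\uQ_p$ or $\oQ_p$, with the same choice throughout a formula. The quantities $D$ and $Q$ depend only on the law of the source. They are absolutely homogeneous and invariant under linear isometries of $E$ onto itself. Moreover, $Q$ does not change if $D$ is evaluated at $r+\mathrm{const}$ or at $r+\log(1+r)$ instead of $r$.

For an event $A$ with $\IP(A)>0$, we write $D_A$ and $Q(\cdot|A)$ for the quantities formed under $\IP(\cdot|A)$. The lemmas of this section hold for every probability measure, and in particular for $\IP(\cdot|A)$. Note that the property of having all moments passes from $\IP$ to $\IP(\cdot|A)$.

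\begin{lemma}\label{leS}
If $\oQ_p(Y-Y_n)\to0$, then $Q(Y_n)\to Q(Y)$. In particular, $Q(Y+Z)=Q(Y)$ whenever $\oQ_p(Z)=0$.
\end{lemma}

\begin{proof}
Forming the sum set of two codebooks gives
\begin{equation}\label{eqS}
D(r_1+r_2|Y+Z,p)\le D(r_1|Y,p)+D(r_2|Z,p).
\end{equation}
With $r_1=(1-\theta)r$ and $r_2=\theta r$, where $\theta\in(0,1)$, we get
$$
Q(Y+Z)\le(1-\theta)^{-1/2}\,Q(Y)+\theta^{-1/2}\,\oQ_p(Z).
$$
Apply this to $Y_n=Y+(Y_n-Y)$ and to $Y=Y_n+(Y-Y_n)$. Then let $n\to\infty$ and afterwards $\theta\downarrow0$.
\end{proof}

\begin{lemma}\label{leP}
Let $A_1,\dots,A_l$ be disjoint events of positive probability whose union has probability one. Then
$$
\sum_i\IP(A_i)\,\uQ_p(Y|A_i)^p\le\uQ_p(Y)^p\le\oQ_p(Y)^p\le\sum_i\IP(A_i)\,\oQ_p(Y|A_i)^p.
$$
\end{lemma}

\begin{proof}
One has
$$
D(r+\log l|Y,p)^p\le\sum_i\IP(A_i)\,D_{A_i}(r|Y,p)^p\le D(r|Y,p)^p.
$$
For the first inequality, take the union of one codebook for each $A_i$. For the second, use a codebook for $Y$ on every $A_i$. Now multiply by $r^{p/2}$ and let $r\to\infty$.
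\end{proof}

The next lemma removes a random scale factor. It requires no independence.

\begin{lemma}\label{leN}
Let $N$ be $\IN$-valued and $Y$ be $E$-valued, both having all moments. Suppose that $Z_1,Z_2,\dots$ are random vectors with $Y=kZ_k$ a.s.\ on $\{N=k\}$, and put $\eta(r)=\sup_kD(r|Z_k,2p)$. Then
$$
\oQ_p(Y)\le2\,\|N^3\|_{2p}\,\limsup_{r\to\infty}\sqrt r\,\eta(r).
$$
\end{lemma}

\begin{proof}
For each $k\le r$, choose a codebook $\cC_k$ of size at most $e^r$ with $\|\dist(Z_k,\cC_k)\|_{2p}\le\eta(r)+1/r$. The codebook $\cC=\{0\}\cup\bigcup_{k\le r}k\,\cC_k$ has at most $(1+r)e^r$ elements. By considering the events $\{N=k\}$, $k\le r$, and $\{N>r\}$ separately, we see that
$$
\dist(Y,\cC)\le N^3\sum_{k\le r}k^{-2}\dist(Z_k,\cC_k)+\frac{N\,\|Y\|}{r}\qquad\text{a.s.}
$$
Since $\sum_kk^{-2}<2$, the Cauchy--Schwarz and Minkowski inequalities yield
$$
D(r+\log(1+r)|Y,p)\le2\,\|N^3\|_{2p}\,\eta(r)+O(1/r).\qedhere
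$$
\end{proof}

We call $Y$ \emph{negligible} if $\oQ_p(Y)=0$ for all $p\ge1$.

\begin{lemma}\label{leZ}
The random vector $Y$ is negligible in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $Y_0=0$, and $Y$ is Lipschitz with a random constant that has all moments.
\item[\rm(b)] $Y$ has all moments and lies in a fixed finite dimensional subspace of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), let $\cK$ be the set of $1$-Lipschitz functions that vanish at $0$. The $2^{dn}$ polygons that start at $0$ and whose coordinates have slope $\pm1$ on each interval $[\frac{i-1}n,\frac in]$ form a $2\sqrt d/n$-net for $\cK$. (Choose the slopes successively, so that at grid points each coordinate stays within $1/n$ of the given function.) In case (b), let $\cK$ be the unit ball of the subspace, whose covering numbers grow polynomially.

In both cases, $\cK$ has an $O(1/r)$-net of size at most $e^r$, and $Y\in N\cK$ for an $\IN$-valued $N$ that has all moments. Apply Lemma \ref{leN} with $Z_k=1_{\{N=k\}}Y/k\in\cK$ and $\eta(r)=O(1/r)$.
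\end{proof}

\section{An estimate for stochastic integrals}\label{sec3}

\begin{propo}\label{prH}
There is a constant $c=c(d,p,q)<\infty$ with the following property. If $H$ is a real, left continuous, adapted process and $\|H\|_{[0,1]}$ has all moments, then
$$
\oQ_p\Bigl(\int_0^\cdot H\,dW\Bigr)\le c\;\IE\bigl[\|H\|_{[0,1]}^{6p}\bigr]^{1/(6p)}.
$$
\end{propo}

\begin{proof}
First let $h$ be a predictable process with $|h|\le1$. On a product extension of the probability space, take a $d$-dimensional Wiener process $W'$ independent of $\cF$, and set
$$
W^\pm=\int_0^\cdot h\,dW\pm\int_0^\cdot\sqrt{1-h^2}\,dW'.
$$
Both are continuous local martingales with covariation matrix $t\,I_d$. By L\'evy's characterization, each of them is a Wiener process. Since $\int_0^\cdot h\,dW=\frac12(W^++W^-)$, inequality (\ref{eqS}) gives
\begin{equation}\label{eqH}
D\Bigl(r\Big|\int_0^\cdot h\,dW,\,2p\Bigr)\le D(r/2|W,2p).
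\end{equation}

Now consider $Y=\int_0^\cdot H\,dW$, which has all moments by the Burkholder--Davis--Gundy inequality. By homogeneity we may assume that $\IE[\|H\|_{[0,1]}^{6p}]=1$. Put
$$
N=\bigl\lfloor\|H\|_{[0,1]}\bigr\rfloor+1,\qquad Z_k=\int_0^\cdot\frac Hk\,1_{\{|H|\le k\}}\,dW.
$$
On $\{N=k\}$, the martingale $Y-kZ_k$ has zero quadratic variation, so it vanishes there a.s. Moreover, $\|N^3\|_{2p}=\|N\|_{6p}^3\le8$, and (\ref{eqH}) applies to every $Z_k$. Lemma \ref{leN} now gives $\oQ_p(Y)\le16\sqrt2\;\oQ_{2p}(W)$, which is finite by (\ref{eqW}).
\end{proof}

\section{Coding a Wiener process conditionally on an event}\label{sec4}

\begin{propo}\label{prA}
Let $(B_t)_{t\in[0,1]}$ be a $d$-dimensional Wiener process on $(\Omega,\cF,\IP)$, and let $A\in\cF$ be any event with $\IP(A)>0$. Then $Q(B|A)=Q(W)$.
\end{propo}

\begin{proof}
Let $L_n$ be the piecewise linear interpolation of $B$ at the points $i2^{-n}$, $0\le i\le2^n$. The remainder $R_n=B-L_n$ consists of Brownian bridges and is independent of $L_n$. By Lemma \ref{leZ}(b), $L_n$ is negligible under $\IP$ and under $\IP(\cdot|A)$. Hence, by Lemma \ref{leS},
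\begin{equation}\label{eqR}
Q(R_n|A)=Q(B|A),\qquad Q(R_n)=Q(W),\qquad\oQ_{2p}(R_n)=\oQ_{2p}(W).
\end{equation}

Put $f=\IP(A|B)/\IP(A)$ and $f_n=\IP(A|L_n)/\IP(A)$. The $\sigma$-fields generated by the $L_n$ increase and together generate that of $B$. By martingale convergence, $\delta_n:=\|f-f_n\|_2\to0$. Let $\xi$ be a square integrable function of $R_n$. Then $\IE[\xi|A]=\IE[f\xi]$, while independence and $\IE[f_n]=1$ give $\IE[\xi]=\IE[f_n\xi]$. Therefore
\begin{equation}\label{eqxi}
\bigl|\IE[\xi|A]-\IE[\xi]\bigr|\le\delta_n\,\|\xi\|_2.
\end{equation}

Take $\xi=\dist(R_n,\cC\cup\cC')^p$, where $\cC$ and $\cC'$ are codebooks of size at most $e^r$. Then $\xi\le\dist(R_n,\cC)^p$ and $\|\xi\|_2\le\|\dist(R_n,\cC')\|_{2p}^p$. We use (\ref{eqxi}) in both directions and take the infimum over $\cC$ and $\cC'$ to obtain
\begin{align*}
D_A(r+\log2|R_n,p)^p&\le D(r|R_n,p)^p+\delta_n\,D(r|R_n,2p)^p,\\
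D(r+\log2|R_n,p)^p&\le D_A(r|R_n,p)^p+\delta_n\,D(r|R_n,2p)^p.
\end{align*}
Multiply by $r^{p/2}$ and let $r\to\infty$ with $n$ fixed. In view of (\ref{eqR}),
$$
\bigl|Q(B|A)^p-Q(W)^p\bigr|\le\delta_n\,\oQ_{2p}(W)^p.
$$
By (\ref{eqW}), the right hand side tends to $0$ as $n\to\infty$.
\end{proof}

\section{The quantization complexity of $X$}\label{sec5}

We begin with deterministic integrands. Recall that $\gamma/2+\gamma/q=1$.

\begin{lemma}\label{leG}
Let $s:[0,1]\to\IR\setminus\{0\}$ be a step function and $G=\int_0^\cdot s\,dW$. For every event $A$ with $\IP(A)>0$,
$$
Q(G|A)=\|s\|_{L^\gamma[0,1]}\,Q(W).
$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|s\|_{L^\gamma[0,1]}=1$. Then $\varphi(t)=\int_0^t|s(u)|^\gamma\,du$ is a piecewise linear increasing bijection of $[0,1]$. By a change of variables,
$$
Ug=|s|^{\gamma/q}\cdot(g\circ\varphi)
$$
defines a linear isometry of $E$ onto itself. Define $B$ by
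$$
B_{\varphi(t)}=\int_0^t\sgn(s)\,|s|^{\gamma/2}\,dW\qquad(t\in[0,1]).
$$
This is a continuous centered Gaussian process with the covariance of $W$, so it is a Wiener process.

If $q=\infty$, then $\gamma=2$ and $G=UB$. If $q<\infty$, the identity $\gamma/2+\gamma/q=1$ shows that $G$ and $UB$ have the same increments within each interval on which $s$ is constant. Thus $G-UB$ is constant on each of these finitely many intervals, with Gaussian values. By Lemma \ref{leZ}(b), it is negligible under $\IP(\cdot|A)$. In both cases, Lemma \ref{leS} and Proposition \ref{prA} give
$$
Q(G|A)=Q(UB|A)=Q(B|A)=Q(W).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thM}]
Let $M=\int_0^\cdot\sigma\,dW$. The drift $X-M$ is $S$-Lipschitz, so Lemmas \ref{leZ}(a) and \ref{leS} give $Q(X)=Q(M)$.

Let $\pi_n(x)$ be the point of $\{j/n:1\le|j|\le n^2\}$ nearest to $x\in\IR$, with ties broken upwards. Put $\sigma^n_0=\pi_n(\sigma_0)$ and
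$$
\sigma^n_t=\pi_n\bigl(\sigma_{(i-1)/n}\bigr)\quad\text{for }t\in\bigl(\tfrac{i-1}n,\tfrac in\bigr],\ 1\le i\le n,\qquad M^n=\int_0^\cdot\sigma^n\,dW.
$$
The process $\sigma^n$ is left continuous and adapted. It has finitely many possible paths $s$, and each of them is a step function without zeros. On the event $A_s=\{\sigma^n=s\}$ one has $M^n=\int_0^\cdot s\,dW$, since both sides are the same finite sum. If $\IP(A_s)>0$, Lemma \ref{leG} therefore gives $Q(M^n|A_s)=\|s\|_{L^\gamma[0,1]}\,Q(W)$. By Lemma \ref{leP},
\begin{equation}\label{eqn}
m_n\,\uQ_p(W)\le\uQ_p(M^n)\le\oQ_p(M^n)\le m_n\,\oQ_p(W),
\end{equation}
where $m_n=\IE[\|\sigma^n\|_{L^\gamma[0,1]}^p]^{1/p}$.

Since $\sigma$ is continuous, $\|\sigma-\sigma^n\|_{[0,1]}\to0$ a.s., and $|\sigma^n|\le S+1$. Dominated convergence shows that $m_n\to m$ and $\IE[\|\sigma-\sigma^n\|_{[0,1]}^{6p}]\to0$. Hence $\oQ_p(M-M^n)\to0$ by Proposition \ref{prH}, and $Q(M^n)\to Q(M)=Q(X)$ by Lemma \ref{leS}. Letting $n\to\infty$ in (\ref{eqn}) proves the theorem.
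\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Under (C), the process $\sigma_t=\sigma(X_t,t)$ is continuous and adapted, and $m>0$. The linear growth bound implies that $\|X\|_{[0,1]}$ has all moments. This is the standard consequence of stopping, the Burkholder--Davis--Gundy inequality and Gronwall's lemma; see \cite[Problem 5.3.15]{KS}. So Theorem \ref{thM} applies with $S=L(\|X\|_{[0,1]}+2)$.

For (i), take $q=\infty$, so that $\gamma=2$ and $\uQ_p(W)=\oQ_p(W)=K$. For (ii), take $q=p$, so that $\gamma=2p/(p+2)$ and $\oQ_p(W)\le K$.
\end{proof}

\end{document}
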